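\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Heat Smoothing on Tori, Spheres, and Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the decay in $L^p$, $2\le p<\infty$, of the heat semigroup $P_t$ on tori, spheres, compact Lie groups and their quotients. We show that for every smooth function the average decay rate over $[0,t]$ is at most $p$ times the rate at time zero. It follows that a function with no eigenvalue below $\lambda$ in its spectrum satisfies $\|P_tf\|_p\le e^{-\lambda t/p}\|f\|_p$ for all $t\ge0$, in every dimension. The exponent is optimal up to a factor of four. This settles the scalar heat smoothing problem of Mendel and Naor on these spaces for $p\ge2$. We deduce dimension-free Jackson inequalities in $L^q$, $1<q\le2$, and a dimension-free Schwarz lemma for harmonic functions. The original conjecture, which concerns the Hamming cube, is not proved here.
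\end{abstract}

\section{Introduction}

A basic principle of harmonic analysis is that heat flow removes high frequencies quickly. If the spectrum of $f$ lies in $[\lambda,\infty)$, then $\|P_tf\|_2\le e^{-\lambda t}\|f\|_2$. The $L^p$ versions of this estimate, and the related reverse Bernstein inequalities, are used in partial differential equations and in approximation theory. See \cite{danchin,planchon,li,imekraz} and the references therein.

Those works fix the underlying space, and their constants depend on its dimension. Mendel and Naor \cite{mn} needed an estimate with no such dependence. For functions on the Hamming cube whose Fourier coefficients vanish below degree $k$, they proved $\|P_tf\|_p\le Ce^{-ck\min\{t,t^B\}}\|f\|_p$, also for values in $K$-convex spaces, and conjectured that one can take $B=1$. This is the \emph{heat smoothing} conjecture. Heilman, Mossel and Oleszkiewicz \cite{hmo} proved the scalar case $k=1$ for general symmetric Markov semigroups, and the infinitesimal form for $\{-1,0,1\}$-valued functions. Eskenazis and Ivanisvili improved the exponent $B$ and treated functions with narrow spectrum \cite{ei1}, and treated analytic polynomials in Gauss space \cite{ei2}.

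To see the difficulty, consider the torus $(\R/2\pi\mathbb{Z})^n$. One would like to interpolate between the decay in $L^2$ and the contraction in $L^\infty$, but the Riesz--Thorin theorem does not apply to the subspace of high frequencies. Hypercontractivity \cite{weissler} does give a dimension-free bound,
\begin{align}
\|P_tf\|_p\le\|P_{t-t_p}f\|_2\le e^{-\lambda(t-t_p)}\|f\|_p,\qquad t\ge t_p=\tfrac12\ln(p-1).
\end{align}
It says nothing for $t<t_p$, while the decay is expected to begin at $t\asymp1/\lambda$. For $p=2$ one can pass from large times to small times because $\ln\|P_tf\|_2$ is convex. That convexity comes from the spectral theorem, which is not available in $L^p$.

In this paper we construct a substitute for it when $p\ge2$, and obtain heat smoothing with the conjectured exponent on a large class of continuous spaces. To our knowledge, no dimension-free bound with this exponent has been published for any $p>2$, even for tori or spheres. Our argument needs continuous translations, so it does not cover the Hamming cube. It also gives no information for $p<2$.

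\begin{definition}[Normal homogeneous space]
Let $G$ be a compact connected Lie group with a bi-invariant metric and let $K$ be a closed subgroup. We call $M=G/K$, with the quotient metric, a \emph{normal homogeneous space}.
\end{definition}

Examples are flat tori, round spheres, projective spaces, Grassmannians, the unitary groups, and all products of these.

\emph{Notation:} Integrals over $M$ are taken with respect to the invariant probability measure, and functions on $M$ are real-valued. The Laplacian $\Delta$ is nonpositive and $P_t=e^{t\Delta}$. Throughout, $2\le p<\infty$, $q=p/(p-1)$ and $r=q/2\in(\frac12,1]$. For $\lambda>0$, $\Pi_\lambda$ is the span of the eigenfunctions of $-\Delta$ with eigenvalue less than $\lambda$. The \emph{tail space} $L^p_{\ge\lambda}$ consists of the $f\in L^p(M)$ orthogonal to $\Pi_\lambda$. For smooth $f\neq0$, the initial decay rate is
\begin{align}\label{eq:rate}
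\cE_p(f)=-\frac{d}{dt}\Big|_{t=0}\ln\|P_tf\|_p=(p-1)\frac{\int|f|^{p-2}|\nabla f|^2}{\int|f|^p}.
\end{align}
On $\C^n$ we write $z=x+iy$, $\partial_j=\partial/\partial z_j$ and $\dbar_j=\partial/\partial\bar z_j$.

\begin{remark}[Undoing the smoothing]
On a torus, $P_th(x)=\E h(x+Y)$ with $Y\sim\mathcal{N}(0,2tI)$, so $P_th-h$ is the bias caused by noise. If $h$ is a trigonometric polynomial, imaginary noise removes this bias exactly: $\E h(x+iY)=P_t^{-1}h(x)$, see e.g.\ \cite{stefanski}. We measure $h$ by the $L^q$ norm of the corrected quantity $h(x+iY)$. The dual norm of $f$ then lies below $\|P_tf\|_p$, and the heart of the paper is that it is log-convex in $t$.
\end{remark}

Our main results are as follows.

\subsection{Heat flow of arbitrary functions}

The first theorem makes no assumption on the spectrum.

\begin{theorem}\label{thm:main}
Let $M$ be a normal homogeneous space and $2\le p<\infty$. For every smooth $f\ne0$ and every $t\ge0$,
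\begin{align}\label{eq:main}
\|P_tf\|_p\ge\exp\big(-p\,t\,\cE_p(f)\big)\,\|f\|_p .
\end{align}
\end{theorem}

Thus a function that decays slowly at first can never decay much faster on average later.

\subsection{Heat smoothing on tail spaces}

A function in a tail space does decay quickly in the long run. By Theorem~\ref{thm:main}, it must do so from the start.

\begin{theorem}\label{thm:tail}
Let $M$ be a normal homogeneous space, $2\le p<\infty$ and $f\in L^p_{\ge\lambda}$.
\begin{enumerate}
\item For all $t\ge0$,
\begin{align}
\|P_tf\|_p\le e^{-\lambda t/p}\|f\|_p .
\end{align}
\item If $f$ is smooth, then
\begin{align}\label{eq:poincare}
\int|f|^{p-2}|\nabla f|^2\ge\frac{\lambda}{p(p-1)}\int|f|^p
\qquad\text{and}\qquad
\|\Delta f\|_p\ge\frac{\lambda}{p}\|f\|_p .
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
The rate $\lambda/p$ cannot be replaced by more than $4(p-1)\lambda/p^2$. On $\R/2\pi\mathbb{Z}$, the function $f_\varepsilon=(\sin^2x+\varepsilon)^{1/p-1/2}\sin x$ lies in $L^p_{\ge1}$. As $\varepsilon\to0$, $u_\varepsilon=|f_\varepsilon|^{p/2}$ converges to $|\sin x|$, and its derivative converges almost everywhere and is bounded by $p/2$. Hence $\cE_p(f_\varepsilon)=\frac{4(p-1)}{p^2}\int(u_\varepsilon')^2/\int u_\varepsilon^2\to\frac{4(p-1)}{p^2}$.
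\end{remark}

The first corollary removes the dimension from the inequality studied in \cite{danchin,planchon,li}.

\begin{corollary}\label{cor:euclid}
The inequalities \eqref{eq:poincare} hold on $\R^n$ for every real Schwartz function whose Fourier transform vanishes on $\{|\xi|^2<\lambda\}$.
\end{corollary}

The second is a Schwarz lemma of arbitrary order.

\begin{corollary}\label{cor:schwarz}
Let $n\ge2$, and let $u$ be harmonic in the unit ball of $\R^n$ and continuous on its closure. If all derivatives of $u$ of order less than $k$ vanish at the origin, then for $2\le p<\infty$ and $0<\rho<1$,
\begin{align}
\|u(\rho\,\cdot)\|_{L^p(S^{n-1})}\le\rho^{k/p}\|u\|_{L^p(S^{n-1})} .
\end{align}
\end{corollary}

\subsection{Jackson inequalities}

Heat smoothing is dual to approximation by low frequencies. Let $E_\lambda(g)_q=\inf_{P\in\Pi_\lambda}\|g-P\|_q$. On a sphere this is the error of best approximation by polynomials.

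\begin{theorem}\label{thm:jackson}
Let $M$ be a normal homogeneous space, $1<q\le2$ and $p=q/(q-1)$. For smooth $g$ and all integers $m\ge1$,
\begin{align}
E_\lambda(g)_q\le 2^m\|(I-P_{p/\lambda})^mg\|_q,\qquad
E_\lambda(g)_q\le\frac p\lambda\|\Delta g\|_q,\qquad
E_\lambda(g)_q\le\sqrt{\frac{2\pi p}{\lambda}}\,\|\nabla g\|_q .
\end{align}
\end{theorem}

The quantity $(I-P_t)^mg$ is the error that remains after $m-1$ rounds of correcting the bias of $P_tg$, that is, the error of the iterated Boolean sum of $P_t$.

\begin{remark}[Origin of the method]
Log-convexity of dual norms on spaces of holomorphic functions goes back to Berndtsson \cite{berndtsson}. The use of the weight $|h|^{q-2}$ for $L^q$ norms is due to Berndtsson and P\u{a}un \cite{bp}. Applied directly, their method loses the normalizing constant of the Gaussian, which is exponential in $n$. We recover this loss by keeping a term that is usually discarded in H\"ormander's estimate. A real-variable argument of this kind appears in \cite{cfm}. The passage from tori to groups uses a random Trotter formula, as in \cite{kurtz}.
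\end{remark}

Section~\ref{sec:tori} proves Theorem~\ref{thm:main} for tori. Section~\ref{sec:groups} extends it to all normal homogeneous spaces and derives Theorem~\ref{thm:tail}. Appendix~\ref{app:dbar} presents the $\dbar$ estimate, and Appendix~\ref{app:aux} lists auxiliary lemmas. The remaining main statements are proved in Appendix~\ref{app:main}, and the auxiliary lemmas in Appendix~\ref{app:auxproofs}.

\section{Flat tori}\label{sec:tori}

\subsection{Theorem~\ref{thm:main} for tori}

We first give the outline. Lemmas~\ref{lem:upper}, \ref{lem:lower} and \ref{lem:dist} below are proved in Appendix~\ref{app:main}.

Let $\T=\R^n/\Lambda$ be a flat torus. For $R\ge1$ let
\begin{align}
\Omega_R=\{x+iy:x\in\T,\ |y|<R\},\qquad \gamma_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/4t}.
\end{align}
Let $A_R$ be the space of holomorphic functions in $L^q(\Omega_R)$. For $h\in A_R$, $f\in L^p(\T)$ and $t>0$, put
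\begin{align}
\|h\|_{t,R}=\Big(\int_{\Omega_R}|h|^q\gamma_t\,dx\,dy\Big)^{1/q},\qquad
N_R(f,t)=\sup_{0\ne h\in A_R}\frac{|\int_\T fh\,dx|}{\|h\|_{t,R}} .
\end{align}
The cutoff $R$ makes the space $A_R$ independent of $t$, and it will be sent to infinity. The first lemma compares $N_R$ with the heat flow.

\begin{lemma}\label{lem:upper}
For $f\in L^p(\T)$ and $t>0$,
\begin{align}
N_R(f,t)\le\Big(\int_{|y|<R}\gamma_t\Big)^{-1/q}\|f\|_p\qquad\text{and}\qquad
\limsup_{R\to\infty}N_R(f,t)\le\|P_tf\|_p .
\end{align}
\end{lemma}

The second bounds its initial slope. For real $h\in C^2(\T)$ write
\begin{align}
Jh=|h|^{q-2}h,\qquad D(h)=\int_{\{h\ne0\}}|h|^{q-2}|\nabla h|^2 .
\end{align}
By Lemma~\ref{lem:real} in Appendix~\ref{app:aux}, $D$ is finite and continuous on $C^2(\T)$.

\begin{lemma}\label{lem:lower}
Let $h$ be a real trigonometric polynomial for which $0$ is a regular value. There is a constant $C_h$ such that, for all $R\ge1$ and $0<s\le1$,
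\begin{align}
\ln N_R(Jh,s)\ge\ln\|Jh\|_p-\frac{qD(h)}{\|h\|_q^q}\,s-C_hs^2 .
\end{align}
\end{lemma}

The third lemma connects small and large times.

\begin{lemma}\label{lem:convex}
Let $0\ne f\in L^p(\T)$, $\Phi_R(t)=\ln N_R(f,t)$ and $0<a<s<b$. Then
\begin{align}
\limsup_{R\to\infty}\Big(\Phi_R(s)-\frac{b-s}{b-a}\Phi_R(a)-\frac{s-a}{b-a}\Phi_R(b)\Big)\le0 .
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $M=\T$]
Let $h$ be as in Lemma~\ref{lem:lower}, $f=Jh$ and $0<a<s<\min\{t,1\}$. Lemmas~\ref{lem:upper}--\ref{lem:convex} and $\|P_af\|_p\le\|f\|_p$ give
\begin{align}
\ln\|f\|_p-\frac{qD(h)}{\|h\|_q^q}s-C_hs^2\le\frac{t-s}{t-a}\ln\|f\|_p+\frac{s-a}{t-a}\ln\|P_tf\|_p .
\end{align}
Let $a\to0$, cancel $\ln\|f\|_p$, divide by $s$ and let $s\to0$. We obtain
\begin{align}\label{eq:dualform}
\|P_tJh\|_p\ge\exp\Big(-\frac{q\,t\,D(h)}{\|h\|_q^q}\Big)\|Jh\|_p .
\end{align}
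By Sard's theorem, the admissible $h$ are dense in $C^2(\T)$. Hence \eqref{eq:dualform} holds for every real $h\in C^2(\T)$, $h\neq0$.

Now let $f\ne0$ be smooth, and take $h_\varepsilon=(f^2+\varepsilon)^{(p-2)/2}f$. As $\varepsilon\to0$, $Jh_\varepsilon\to f$ uniformly and $\|h_\varepsilon\|_q^q\to\|f\|_p^p$. Where $f\ne0$,
\begin{align}
|h_\varepsilon|^{q-2}|\nabla h_\varepsilon|^2\le(p-1)^2|f|^{q-2}(f^2+\varepsilon)^{(p-2)q/2}|\nabla f|^2 .
\end{align}
Since $D(f)<\infty$ and $(p-1)q=p$, dominated convergence gives $\limsup D(h_\varepsilon)\le(p-1)^2\int|f|^{p-2}|\nabla f|^2$. Inserting this in \eqref{eq:dualform} and using $q(p-1)=p$ proves \eqref{eq:main}.
\end{proof}

\subsection{Lemma~\ref{lem:convex}}

Define the score of the Gaussian and its derivative in $t$:
\begin{align}
S=\partial_t\ln\gamma_t=\frac{|y|^2}{4t^2}-\frac n{2t},\qquad \dot S=-\frac{|y|^2}{2t^3}+\frac n{2t^2}.
\end{align}
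If $\|h\|_{t,R}=1$, we write $\langle\cdot\rangle$ for the expectation under the probability measure $\nu=|h|^q\gamma_t\,dx\,dy$ on $\Omega_R$. The following estimate is the only place where the dimension has to cancel. H\"ormander's usual bound gives it without the term $n/2t^2$ of $\dot S$.

\begin{lemma}\label{lem:dist}
Let $h\in A_R$ with $\|h\|_{t,R}=1$. There is a holomorphic function $H$ on $\Omega_R$ such that
\begin{align}
\big\langle|S-H/h|^2\big\rangle+\langle\dot S\rangle\le\frac n{2t^2}\,\nu\{|y|>R/2\}+\frac8{tR^2}.
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Fix $\eta>0$. Constants $C$ below may depend on $f,n,p,a,b,\eta$, but not on $R$. The function $\Phi_R$ is continuous, since $\gamma_t/\gamma_{t'}\to1$ uniformly on $\Omega_R$ as $t'\to t$. Moreover $|\Phi_R|\le C$ on $[a,b]$. The upper bound follows from Lemma~\ref{lem:upper}, and the lower bound from testing with a character $h$ such that $\int fh\ne0$.

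Let $\ell(t)$ be the affine function that agrees with $\Phi_R$ at $a$ and $b$, plus $\eta(t-a)(b-t)$. Then $|\ell'|\le C$ and $\ell''=-2\eta$. It suffices to show that $\Phi_R\le\ell$ on $[a,b]$ for large $R$.

Suppose this fails. Then $\Phi_R-\ell$ attains its maximum at some $t\in(a,b)$. The space $A_R$ is reflexive, so the supremum defining $N_R(f,t)$ is attained at some $h$ with $\|h\|_{t,R}=1$. For any $\delta\in A_R$ and small $\zeta\in\C$, put
\begin{align}
I(\zeta)=\|h+\zeta\delta\|^q_{t+\RE\zeta,R},\qquad
\psi(\zeta)=\ln\Big|\int_\T f(h+\zeta\delta)\Big|-\frac1q\ln I(\zeta)-\ell(t+\RE\zeta).
\end{align}
Then $\psi$ has a local maximum at $\zeta=0$.

First take $\delta=0$. The first-order condition reads $\langle S\rangle=-q\ell'(t)$, so $\langle|y|^2\rangle\le C$. By Markov's inequality and Lemma~\ref{lem:dist}, there is a holomorphic $H$ with
\begin{align}\label{eq:small}
\big\langle|S-H/h|^2\big\rangle+\langle\dot S\rangle\le C/R^2 .
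\end{align}

Next take $\delta=-H/q$ and $w=\delta/h$. Since $S$ is bounded, $w\in L^2(\nu)\subset L^q(\nu)$, and hence $\delta\in A_R$. Because $q\le2$, for all $v\in\C$ we have
\begin{align}
|1+v|^q=1+q\RE v+r^2|v|^2+r(r-1)\RE v^2+O\big(\min\{|v|^2,|v|^3\}\big).
\end{align}
Also, uniformly on $\Omega_R$ as $\sigma\to0$,
\begin{align}
\gamma_{t+\sigma}/\gamma_t=1+\sigma S+\tfrac12\sigma^2(S^2+\dot S)+O(|\sigma|^3).
\end{align}
Multiply these expansions with $v=\zeta w$ and $\sigma=\RE\zeta$, integrate against $\nu$, and average over the circle $|\zeta|=\rho$. By dominated convergence, the average of $I$ is
\begin{align}
1+\rho^2\Big\langle r^2|w|^2+rS\RE w+\tfrac14(S^2+\dot S)\Big\rangle+o(\rho^2)
=1+\frac{\rho^2}4\Big\langle|S+qw|^2+\dot S\Big\rangle+o(\rho^2).
\end{align}
The first term of $\psi$ is harmonic near $0$, we have $\ln I\le I-1$, and the average of $\ell(t+\RE\zeta)$ is $\ell(t)-\eta\rho^2/2$. By \eqref{eq:small}, the average of $\psi$ is therefore at least
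\begin{align}
\psi(0)+\rho^2\Big(\frac\eta2-\frac C{R^2}\Big)+o(\rho^2).
\end{align}
For large $R$ this contradicts the maximum at $0$.
\end{proof}

\section{Compact groups and their quotients}\label{sec:groups}

\subsection{Theorem~\ref{thm:main}}

Lifting functions from $G/K$ to $G$ preserves $L^p$ norms, gradient lengths and the heat flow. We may therefore take $M=G$. By density we may also assume that $f$ lies in a finite-dimensional space $V$ of smooth functions that is invariant under right translations. Elements of the Lie algebra $\mathfrak g$ act on $V$ as left-invariant vector fields, and these operators are skew-symmetric in $L^2$.

The plan is to map a torus of high dimension into $G$ at random, in such a way that its heat flow approximates that of $G$.

Call $Y\in\mathfrak g$ \emph{periodic} if $\theta\mapsto e^{\theta Y}$ is periodic. Such elements are dense, since rational directions are dense in the Lie algebra of each maximal torus. Let $n=\dim G$, and choose periodic $Y_1,\dots,Y_n$ close to an orthonormal basis. Set $X=\sqrt n\,\Ad_kY_i$, where $k$ is Haar distributed and $i$ is uniform and independent of $k$. The tensor $\E[X\otimes X]$ is $\Ad$-invariant, so it defines a bi-invariant metric close to the given one. For $f\in V$, both sides of \eqref{eq:main} depend continuously on the metric. Hence we may assume that
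\begin{align}\label{eq:iso}
\E(Xf)^2=|\nabla f|^2\qquad\text{and}\qquad\E X^2=\Delta .
\end{align}

Let $X_1,\dots,X_m$ be independent copies of $X$, and let $g$ be an independent Haar element. Define
\begin{align}
F(\theta)=f(g_\theta),\qquad g_\theta=g\,e^{\theta_1X_1}\cdots e^{\theta_mX_m}.
\end{align}
This is a smooth function on a random flat torus, a product of $m$ circles. Put
\begin{align}
\mathsf a=\|F\|_p^p,\qquad \mathsf e=(p-1)\int|F|^{p-2}|\nabla F|^2 .
\end{align}
By the torus case, $\|P_sF\|_p^p\ge\mathsf a\exp(-p^2s\,\mathsf e/\mathsf a)$, where the right side is read as $0$ if $\mathsf a=0$. That expression is jointly convex in $(\mathsf a,\mathsf e)$, so Jensen's inequality gives
\begin{align}\label{eq:jensen}
\E\|P_sF\|_p^p\ge(\E\mathsf a)\exp\big(-p^2s\,\E\mathsf e/\E\mathsf a\big).
\end{align}

To evaluate these terms, let $\theta$ be uniform on the torus and set
\begin{align}
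k_j=e^{\theta_{j+1}X_{j+1}}\cdots e^{\theta_mX_m},\qquad Z_j=\Ad_{k_j^{-1}}X_j .
\end{align}
Then, for all $\sigma\in\R^m$,
\begin{align}\label{eq:shift}
F(\theta+\sigma)=f\big(g_\theta\,e^{\sigma_1Z_1}\cdots e^{\sigma_mZ_m}\big).
\end{align}
Given $(X_l,\theta_l)_{l>j}$, the element $Z_j$ has the law of $X$, because this law is $\Ad$-invariant. So $Z_1,\dots,Z_m$ are independent copies of $X$. Also $g_\theta$ is Haar distributed and independent of them. By \eqref{eq:iso} and \eqref{eq:shift},
\begin{align}
\E\mathsf a=\|f\|_p^p,\qquad \E\mathsf e=m\,\cE_p(f)\|f\|_p^p,\qquad
\E\|P_sF\|_p^p=\E\big\|e^{sZ_1^2}\cdots e^{sZ_m^2}f\big\|_p^p .
\end{align}
Take $s=t/m$ and let $m\to\infty$. By Lemma~\ref{lem:trotter} in Appendix~\ref{app:aux}, the product of operators converges on $V$ in probability to $e^{t\Delta}$, and it stays bounded. Hence \eqref{eq:jensen} becomes $\|P_tf\|_p^p\ge\|f\|_p^p\exp(-p^2t\,\cE_p(f))$, which is \eqref{eq:main}. \hfill$\square$

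\subsection{Theorem~\ref{thm:tail}}

Let $f\neq0$ be a finite sum of eigenfunctions with eigenvalues at least $\lambda$. Then $\|P_tf\|_p\le C_fe^{-\lambda t}$. Letting $t\to\infty$ in \eqref{eq:main} gives
\begin{align}\label{eq:ratelower}
\cE_p(f)\ge\lambda/p .
\end{align}
Eigenfunction expansions of smooth functions converge in $C^2$, so \eqref{eq:ratelower} holds for every smooth nonzero $f\in L^p_{\ge\lambda}$. This is the first inequality in \eqref{eq:poincare}. The second follows from
\begin{align}
\cE_p(f)\|f\|_p^p=-\int|f|^{p-2}f\,\Delta f\le\|f\|_p^{p-1}\|\Delta f\|_p .
\end{align}
Finally, for nonzero $f\in L^p_{\ge\lambda}$ and $t>0$, the function $P_tf$ is smooth, nonzero and in $L^p_{\ge\lambda}$. By \eqref{eq:rate} and \eqref{eq:ratelower}, $\frac d{dt}\ln\|P_tf\|_p\le-\lambda/p$. Integrating proves the first part. \hfill$\square$

\appendices

\section{The $\dbar$ approach to holomorphic approximation}\label{app:dbar}

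Let $\Omega=\Omega_R$, which is a relatively compact, strictly pseudoconvex domain with smooth boundary in $\C^n/\Lambda$. Let $\Psi$ be real and smooth on $\overline\Omega$, with complex Hessian at least $\kappa I$ for some $\kappa>0$. In this appendix, norms and inner products $(\cdot,\cdot)$ are those of $L^2(\Omega,e^{-\Psi})$. The formal adjoint of $\dbar_j$ is $D_j=-\partial_j+\partial_j\Psi$. We use the Morrey--Kohn--H\"ormander inequality.

\begin{lemma}\cite[Propositions 2.1.1 and 2.1.2]{hormander}\label{lem:mkh}
Every $(0,1)$-form $\alpha=\sum_j\alpha_j\,d\bar z_j$ in the domains of $\dbar$ and of $\dbar^*$ satisfies
\begin{align}
\kappa\sum_j\|\alpha_j\|^2+\sum_{j,k}\|\dbar_k\alpha_j\|^2\le\|\dbar^*\alpha\|^2+\|\dbar\alpha\|^2 .
\end{align}
\end{lemma}

The cited statements are for domains in $\C^n$. They rest on integration by parts and on local smoothing, so they apply unchanged in the flat quotient. The second sum on the left gives the following refinement of the usual existence theorem, which is the case $\Gamma=0$.

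\begin{lemma}\label{lem:refined}
For $\xi\in C^\infty(\overline\Omega)$ and $\Gamma\in C_c^\infty(\Omega)$, there is a holomorphic $H$ on $\Omega$ with
\begin{align}\label{eq:refined}
\|\xi-H\|^2\le\frac1\kappa\sum_j\|\dbar_j\xi-D_j\Gamma\|^2+n\|\Gamma\|^2 .
\end{align}
\end{lemma}

\begin{proof}
Denote the right side by $B^2$. Let $\alpha$ be in the domain of $\dbar^*$ with $\dbar\alpha=0$. Since $\Gamma$ has compact support,
\begin{align}
(\dbar\xi,\alpha)=\sum_j(\dbar_j\xi-D_j\Gamma,\alpha_j)+\sum_j(\Gamma,\dbar_j\alpha_j).
\end{align}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:mkh}, $|(\dbar\xi,\alpha)|\le B\|\dbar^*\alpha\|$. A form orthogonal to $\ker\dbar$ is orthogonal to $\dbar\xi$ and is annihilated by $\dbar^*$. So the bound holds on the whole domain of $\dbar^*$. The Hahn--Banach and Riesz theorems give $v$ with $\|v\|\le B$ and $\dbar v=\dbar\xi$. Take $H=\xi-v$.
\end{proof}

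\section{Auxiliary lemmas}\label{app:aux}

\begin{lemma}\label{lem:real}
For real $h\in C^2(\T)$,
\begin{align}
(q-1)D(h)=-\int Jh\,\Delta h .
\end{align}
In particular, $D$ is finite and continuous on $C^2(\T)$.
\end{lemma}

\begin{lemma}\label{lem:complex}
Let $h\not\equiv0$ be holomorphic on $\Omega_R$. Then $|h|^{q-2}|\partial_jh|^2$ is locally integrable, and in the sense of distributions
\begin{align}
\partial_j|h|^q=r|h|^{q-2}\bar h\,\partial_jh,\qquad \partial_j\dbar_j|h|^q=r^2|h|^{q-2}|\partial_jh|^2 .
\end{align}
\end{lemma}

\begin{lemma}\label{lem:trotter}
Let $Z_1,Z_2,\ldots$ be independent, identically distributed, bounded skew-symmetric operators on a finite-dimensional Euclidean space. As $m\to\infty$, the product $e^{tZ_1^2/m}\cdots e^{tZ_m^2/m}$ converges in mean square to $e^{t\E Z_1^2}$.
\end{lemma}

\section{Proofs of main theorems and lemmas}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:upper}}

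For $h\in A_R$, the function $y\mapsto\int_\T|h(x+iy)|^q\,dx$ is subharmonic, because $|h|^q$ is. Since $\gamma_t$ is radial, the sub-mean value inequality gives
\begin{align}
\|h\|_{L^q(\T)}^q\int_{|y|<R}\gamma_t\le\|h\|_{t,R}^q .
\end{align}
H\"older's inequality now proves the first claim.

For the second claim, suppose first that $f$ is a trigonometric polynomial. Put
\begin{align}
\tilde h(x)=\int_{|y|<R}h(x+iy)\gamma_t(y)\,dy,\qquad m_R(\xi)=\int_{|y|<R}e^{-\xi\cdot y}\gamma_t(y)\,dy .
\end{align}
Then $\|\tilde h\|_q\le\|h\|_{t,R}$. By Cauchy's theorem, the Fourier coefficient of $\tilde h$ at $\xi$ is $m_R(\xi)\hat h(\xi)$. The function $m_R$ is even and positive, so $\int fh=\int f_R\tilde h$, where $\hat f_R=\hat f/m_R$. Hence $N_R(f,t)\le\|f_R\|_p$. Since $m_R(\xi)\to e^{t|\xi|^2}$, we have $f_R\to P_tf$.

The general case follows by approximation in $L^p$, because $N_R(\cdot,t)$ is a seminorm that obeys the first claim.

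\subsection{Proof of Lemma~\ref{lem:lower}}

As $0$ is a regular value and $q>1$, the function $|h|^{q-2}$ is integrable. Concavity of $v\mapsto v^r$ gives, where $h(x)\ne0$,
\begin{align}
|h(x+iy)|^q\le|h(x)|^q+r|h(x)|^{q-2}\big(|h(x+iy)|^2-h(x)^2\big).
\end{align}
By Taylor expansion, uniformly in $x$ and for $s\le1$,
\begin{align}
\int_{\R^n}|h(x+iy)|^2\gamma_s(y)\,dy=h(x)^2+2s\big(|\nabla h|^2-h\Delta h\big)(x)+O(s^2).
\end{align}
Integrating over $\T\times\R^n$ and using Lemma~\ref{lem:real}, we get
\begin{align}
\|h\|_{s,R}^q\le\|h\|_q^q+q^2sD(h)+O(s^2),
\end{align}
uniformly in $R$. Now test $N_R(Jh,s)$ with $h$ itself, for which $\int Jh\cdot h=\|Jh\|_p\|h\|_q$, and use $\ln(1+v)\le v$.

\subsection{Proof of Lemma~\ref{lem:dist}}

Let $\chi=\chi(y)$ be smooth and compactly supported in $\{|y|<R\}$, with $0\le\chi\le1$, $\chi=1$ for $|y|\le R/2$, and $|\nabla\chi|\le4/R$. Set
\begin{align}
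\kappa=\frac1{8t},\qquad c=-\frac1{2t},\qquad \beta_j=\dbar_jS=\frac{iy_j}{4t^2}.
\end{align}
For $\varepsilon>0$ let $e^{-\Psi}=(|h|^2+\varepsilon)^{r-1}\gamma_t$. The function $\ln(|h|^2+\varepsilon)$ is plurisubharmonic and $r\le1$, so the complex Hessian of $\Psi$ is at least $\kappa I$. This step needs $p\ge2$.

Apply Lemma~\ref{lem:refined} on $\Omega_{R'}$, where $R'<R$ is large enough for $\Omega_{R'}$ to contain the support of $\chi$, with
\begin{align}
\xi=hS,\qquad\Gamma=c\chi h .
\end{align}
We have $\dbar_j\xi=h\beta_j$. Off the zero set of $h$, as $\varepsilon\to0$,
\begin{align}
D_j\Gamma\to c\,hW_j,\qquad\text{where}\quad W_j=\chi U_j-\partial_j\chi,\quad U_j=-\partial_j\ln\gamma_t-r\frac{\partial_jh}h .
\end{align}
The integrands on the right of \eqref{eq:refined} are dominated by a constant times $|h|^q+\chi^2|h|^{q-2}\sum_j|\partial_jh|^2$, which is integrable by Lemma~\ref{lem:complex}. The holomorphic functions produced by Lemma~\ref{lem:refined} are thus locally bounded in $L^2$ as $\varepsilon\to0$ and $R'\to R$. Montel's theorem and Fatou's lemma give a holomorphic $H$ on $\Omega_R$ with
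\begin{align}\label{eq:cost}
\big\langle|S-H/h|^2\big\rangle\le\frac1\kappa\sum_j\big\langle|\beta_j-cW_j|^2\big\rangle+nc^2\langle\chi^2\rangle .
\end{align}

It remains to compute the right side. Let $\omega=|h|^q\gamma_t$ be the density of $\nu$. By Lemma~\ref{lem:complex},
\begin{align}
\partial_j\omega=-U_j\omega,\qquad\partial_j\dbar_j\omega=(|U_j|^2-\kappa)\,\omega
\end{align}
as distributions. Hence, for smooth compactly supported $\varphi$,
\begin{align}
\langle\varphi U_j\rangle=\langle\partial_j\varphi\rangle,\qquad
\langle\varphi|U_j|^2\rangle=\kappa\langle\varphi\rangle+\langle\partial_j\dbar_j\varphi\rangle .
\end{align}
Taking $\varphi=\chi\bar\beta_j$ in the first identity gives
\begin{align}
\langle W_j\bar\beta_j\rangle=\langle\chi\,\partial_j\bar\beta_j\rangle=-\frac{\langle\chi\rangle}{8t^2}.
\end{align}
Taking $\varphi=\dbar_j(\chi^2)$ in the first identity and $\varphi=\chi^2$ in the second gives
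\begin{align}
\langle|W_j|^2\rangle=\langle\chi^2|U_j|^2\rangle-\RE\langle U_j\dbar_j(\chi^2)\rangle+\langle|\partial_j\chi|^2\rangle=\kappa\langle\chi^2\rangle+\langle|\partial_j\chi|^2\rangle .
\end{align}
Finally, $\kappa^{-1}\sum_j|\beta_j|^2=|y|^2/2t^3$ and $\sum_j|\partial_j\chi|^2=|\nabla\chi|^2/4$. So the right side of \eqref{eq:cost} equals
\begin{align}
\frac{\langle|y|^2\rangle}{2t^3}-\frac n{t^2}\langle\chi\rangle+\frac n{2t^2}\langle\chi^2\rangle+\frac{\langle|\nabla\chi|^2\rangle}{2t}
=-\langle\dot S\rangle+\frac n{2t^2}\big\langle(1-\chi)^2\big\rangle+\frac{\langle|\nabla\chi|^2\rangle}{2t}.
\end{align}
The lemma follows from the properties of $\chi$.

\subsection{Proof of Corollary~\ref{cor:euclid}}

Let $f_L(x)=\sum_{j\in\mathbb{Z}^n}f(x+Lj)$. The Fourier coefficients of $f_L$ are multiples of values of $\hat f$, so $f_L$ lies in the tail space of $\R^n/L\mathbb{Z}^n$. Apply \eqref{eq:poincare}, written with Lebesgue measure on $[-L/2,L/2]^n$. Since $f$ is a Schwartz function, each integral converges to the corresponding integral of $f$ over $\R^n$ as $L\to\infty$.

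\subsection{Proof of Corollary~\ref{cor:schwarz}}

Let $k\ge1$ and $a=(n-2)/2$. Spherical harmonics of degree $j$ have eigenvalue $j(j+2a)$, so the boundary function $f$ of $u$ lies in $L^p_{\ge\lambda}$ with $\lambda=k(k+2a)$. The function $\phi(v)=\sqrt{v+a^2}-a$ satisfies $\phi(j(j+2a))=j$, and it is a Bernstein function with $\phi(0)=0$. Hence there is a probability measure $\mu$ on $[0,\infty)$ with $\rho^{\phi(v)}=\int e^{-tv}\mu(dt)$ for all $v\ge0$ \cite[Theorem 5.2]{ssv}. Therefore $u(\rho\,\cdot)=\int P_tf\,\mu(dt)$, and Theorem~\ref{thm:tail} gives
\begin{align}
\|u(\rho\,\cdot)\|_p\le\rho^{\phi(\lambda/p)}\|f\|_p .
\end{align}
By concavity, $\phi(\lambda/p)\ge\phi(\lambda)/p=k/p$.

\subsection{Proof of Theorem~\ref{thm:jackson}}

By the Hahn--Banach theorem, $E_\lambda(g)_q$ is the supremum of $\int fg$ over $f\in L^p_{\ge\lambda}$ with $\|f\|_p\le1$. Fix such an $f$.

By Theorem~\ref{thm:tail}, $P_{p/\lambda}$ has norm at most $1/e$ on the tail space. The Neumann series gives $f=(I-P_{p/\lambda})^m\tilde f$ with $\|\tilde f\|_p\le(1-1/e)^{-m}\le2^m$. Moving the operator onto $g$ proves the first bound.

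For the other two, write
\begin{align}
\int fg=-\int_0^\infty\!\!\int P_sf\,\Delta g\,ds=\int_0^\infty\!\!\int\nabla P_sf\cdot\nabla g\,ds .
\end{align}
The first expression is at most $\|\Delta g\|_q\int_0^\infty e^{-\lambda s/p}ds=(p/\lambda)\|\Delta g\|_q$. Normal homogeneous spaces have nonnegative curvature, so the reverse Poincar\'e inequality $2\tau|\nabla P_\tau\varphi|^2\le P_\tau(\varphi^2)$ holds \cite[Theorem 4.7.2]{bgl}. With $\tau=s/2$ and $\varphi=P_{s/2}f$, it gives $\|\nabla P_sf\|_p\le s^{-1/2}e^{-\lambda s/2p}$. The integral of this bound over $s>0$ is $\sqrt{2\pi p/\lambda}$.

\section{Proofs of auxiliary lemmas}\label{app:auxproofs}

\subsection{Proof of Lemma~\ref{lem:real}}

Let $j_\varepsilon(v)=(v^2+\varepsilon)^{r-1}v$. For $v\ne0$ we have $0\le j_\varepsilon'(v)\le|v|^{q-2}$, and $j_\varepsilon'(v)\to(q-1)|v|^{q-2}$ as $\varepsilon\to0$. Integration by parts gives
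\begin{align}
\int j_\varepsilon'(h)|\nabla h|^2=-\int j_\varepsilon(h)\Delta h ,
\end{align}
and $\nabla h=0$ almost everywhere on $\{h=0\}$. The right side converges to $-\int Jh\,\Delta h$. Fatou's lemma shows that $D(h)<\infty$, and dominated convergence then gives the identity.

\subsection{Proof of Lemma~\ref{lem:complex}}

We have
\begin{align}
\partial_j(|h|^2+\varepsilon)^r&=r(|h|^2+\varepsilon)^{r-1}\bar h\,\partial_jh,\\
\partial_j\dbar_j(|h|^2+\varepsilon)^r&=r(|h|^2+\varepsilon)^{r-2}(r|h|^2+\varepsilon)|\partial_jh|^2 .
\end{align}
The first expression is locally bounded, uniformly in $\varepsilon$. The second is nonnegative and at most $r|h|^{q-2}|\partial_jh|^2$, and it converges almost everywhere to $r^2|h|^{q-2}|\partial_jh|^2$. Its integrals against a test function stay bounded, because $(|h|^2+\varepsilon)^r$ converges locally uniformly. Fatou's lemma gives local integrability, and dominated convergence gives both identities.

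\subsection{Proof of Lemma~\ref{lem:trotter}}

Let $A_j=e^{tZ_j^2/m}$ and $\bar A=\E A_1$. These are contractions, and $\bar A=I+\frac tm\E Z_1^2+O(m^{-2})$, so $\bar A^m\to e^{t\E Z_1^2}$. In the identity
\begin{align}
A_1\cdots A_m-\bar A^m=\sum_{j=1}^mA_1\cdots A_{j-1}(A_j-\bar A)\bar A^{m-j},
\end{align}
the summands are martingale differences of size $O(1/m)$. The expected squared Hilbert--Schmidt norm of the sum is therefore $O(1/m)$.

\end{document}
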